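\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\begin{frontmatter}
\title{Gradient descent and the continuous Paulsen problem}
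\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unit norm frame that is nearly tight is known to lie near a unit norm tight frame. We ask how well the tight frame can be chosen if it must depend continuously on the given one. For $N$ vectors in dimension $M$, real or complex, the answer changes abruptly at an explicit distance from tightness $\delta_*$. Below $\delta_*$, gradient descent of the frame potential converges whether or not $M$ and $N$ are relatively prime. When they are not, and the distance from tightness $\delta$ tends to zero, descent with small steps moves a frame a squared distance of at most about $\delta\,[M(\gcd(M,N)^2-1)/12]^{1/2}$. We prove that no continuous method has a smaller constant. Above $\delta_*$, and for $N\geq M^2+M$, every continuous coordinate-free method sends some frame to an almost uncorrelated one. In particular, the optimal $\mathrm{O}(\varepsilon M)$ bound in the Paulsen problem cannot be realized continuously. Indeed, no bound that is independent of $N$ and tends to zero with $\varepsilon$ can be realized by continuous maps of any kind.
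\end{abstract}
\end{frontmatter}

\section{Introduction}

A \textit{tight frame} recovers a signal from its coefficients without inverting an operator, and a \textit{unit norm} frame gives all of those coefficients the same weight. Frames designed for an application often have these properties only approximately, and one would like to correct them while changing them as little as possible. The \textit{Paulsen problem} asks how large the correction must be. In practice the frame is known only up to rounding, or varies with a parameter, and so one also wants similar frames to receive similar corrections. This leads to the question studied here:
\begin{equation*}
\text{\emph{How far must a continuous method move a nearly tight frame in order to make it tight?}}
\end{equation*}

To fix notation, let $\bbF$ be $\mathbb{R}$ or $\mathbb{C}$, let $2\leq M<N$, and put
\begin{equation*}
A:=\tfrac NM,\qquad D:=\gcd(M,N).
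\end{equation*}
We identify a sequence $\{f_n\}_{n=1}^N$ in $\bbF^M$ with the $M\times N$ matrix $F$ having these columns, and write $F\in\bbS_M^N$ when every $f_n$ lies on the unit sphere $\bbS_M$. Matrix norms are Hilbert--Schmidt unless marked otherwise. The \textit{distance from tightness} of $F\in\bbS_M^N$ is $\delta(F):=\norm{FF^*-A\rmI}$. Its square differs by a constant from the \textit{frame potential} $\norm{F^*F}^2$ of~\cite{BF}. Let
\begin{equation*}
\cU_\delta:=\{F\in\bbS_M^N:\delta(F)\leq\delta\},
\end{equation*}
so that $\cU_0$ is the set of \textit{unit norm tight frames} (UNTFs). A \textit{tuner} is a continuous map $T:\cU_\delta\to\cU_0$. It is \textit{coordinate-free} if $T(UF)=UT(F)$ for all unitary $U$. Let
\begin{equation*}
\tau(\delta):=\inf_T\max_{F\in\cU_\delta}\norm{T(F)-F}^2,
\end{equation*}
the infimum being over all tuners, and let $\tau_\cf(\delta)\geq\tau(\delta)$ be the infimum over the coordinate-free ones.

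The first quantitative work on the Paulsen problem used continuous methods. Bodmann and Casazza~\cite{BC} treated the case $D=1$ with a differential equation. Casazza, Fickus and Mixon~\cite{CFM} proposed gradient descent of the frame potential. For $D=1$ and $\delta(F)^2\leq2M^{-3}$, they showed that it reaches a UNTF within distance $8M^{20}N^{8.5}\delta(F)$. For $D>1$ they left its convergence open. They instead interrupted it with jumps, and expected a bound of order $\delta(F)^{1/7^M}$ to result.

Later work gave up continuity and obtained bounds that do not involve $N$. These are stated for $\varepsilon$-nearly equal norm Parseval frames, defined in Section~\ref{sec.parseval}. Kwok, Lau, Lee and Ramachandran~\cite{KLLR} bounded the squared distance by $\mathrm{O}(\varepsilon M^{13/2})$, and Hamilton and Moitra~\cite{HM} improved this to $\mathrm{O}(\varepsilon M^2)$. Both arguments begin by perturbing the frame into general position. Ramachandran~\cite{R} reached the optimal order $\varepsilon M$ for a large range of parameters. Mixon, Needham and Shonkwiler~\cite{MNS} recently proved the bound $3\varepsilon M$ for all complex frames, and an $\mathrm{O}(\varepsilon M)$ bound for real frames has been announced~\cite{RL}. Separately, gradient flows are known to reach tight frames from generic starting points~\cite{NS}, and have been used to study the topology of frame spaces~\cite{CNS}. We know of no earlier lower bound that exploits continuity.

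We show that giving up continuity was necessary, and that the algorithm of~\cite{CFM} is asymptotically the best continuous one when $D>1$. The results involve the numbers
\begin{equation}
\label{eq.constants}
\rho_k:=\lfloor kA\rfloor+1-kA,\qquad
\delta_*:=\min_{1\leq k<M}\rho_k\Bigl(\tfrac{M}{k(M-k)}\Bigr)^{\frac12},\qquad
\kappa:=\Bigl(\tfrac{M(D^2-1)}{12}\Bigr)^{\frac12}.
\end{equation}
Over both fields, we prove that
\begin{align}
\label{eq.main 1}
\tau(\delta)/\delta\to\kappa\quad\text{and}\quad\tau_\cf(\delta)/\delta&\to\kappa&&\text{as }\delta\to0,\\
\label{eq.main 2}
\tau_\cf(\delta)&\leq2M&&\text{if }\delta<\delta_*,\\
\label{eq.main 3}
\tau_\cf(\delta)&\geq2N(1-\tfrac1M)-\delta_*&&\text{if }\delta>\delta_*\text{ and }N\geq M^2+M,\\
\label{eq.main 4}
\tau(\delta)&\geq\tfrac{4N}M&&\text{if }\delta>2\sqrt2\text{ and }N\geq3M.
\end{align}
The upper bounds come from gradient descent, with no jumps. For comparison with~\eqref{eq.main 3}, two independent random frames lie at mean squared distance $2N$. Thus, when $N$ is large, every coordinate-free tuner fails almost completely as soon as $\delta$ passes $\delta_*$.

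In the next section, we identify $\delta_*$ as the first critical level of the frame potential and bound the gradient below that level (Theorem~\ref{thm.gradient}). In Section~3, we deduce that gradient descent converges and bound the distance it travels (Theorem~\ref{thm.descent}). Section~4 contains the lower bounds, first for small $\delta$ (Theorem~\ref{thm.local}) and then above the threshold (Theorems~\ref{thm.global} and~\ref{thm.antipodal}). It ends with their consequences for Parseval frames and for projections (Corollary~\ref{cor.parseval}).

\section{The gradient below the first critical level}

For $F\in\bbS_M^N$, let $G=G(F)$ be the matrix with columns
\begin{equation*}
g_n:=FF^*f_n-\ip{FF^*f_n}{f_n}f_n.
\end{equation*}
Then $4G$ is the gradient of $\delta(F)^2$ on $\bbS_M^N$. It vanishes exactly when every $f_n$ is an eigenvector of $FF^*$, in which case we call $F$ \textit{critical}.

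Critical frames that are not tight are easy to build. Take $1\leq k<M$ and $n=\lfloor kA\rfloor+1$, so that $n\geq k$ and $N-n\geq M-k$. Place a UNTF of $n$ vectors in a $k$-dimensional subspace, and a UNTF of $N-n$ vectors in its orthogonal complement; these exist by~\cite{BF}. The result is critical, and
\begin{equation}
\label{eq.two blocks}
\delta(F)^2=(n-kA)^2\tfrac{M}{k(M-k)}.
\end{equation}
Hence $\delta_*$ is the distance from tightness of a critical frame. Since $\frac DM\leq\rho_k\leq1$ and $\lfloor M^2/4\rfloor\geq\frac29M^2$, we have
\begin{equation}
\label{eq.size of threshold}
2DM^{-\frac32}\leq\delta_*\leq\min\bigl\{\sqrt2,\ 3(2M)^{-\frac12}\bigr\}.
\end{equation}

The next result shows that there is no smaller positive critical level. It is an explicit inequality of the kind that Neeman~\cite{N} proved for moment maps. Like the argument of~\cite{HM}, its proof works with ordered partial sums. Put
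\begin{equation*}
B(\delta):=\min\Bigl\{\kappa+\delta M^2\log\tfrac MD,\ \bigl(\tfrac{M^3}{12}\bigr)^{\frac12}\Bigr\}.
\end{equation*}

\begin{thm}
\label{thm.gradient}
If $F\in\bbS_M^N$ and $0<\delta:=\delta(F)<\delta_*$, then
\begin{equation}
\label{eq.gradient}
\norm{G(F)}^2\geq\Bigl(1-\frac\delta{\delta_*}\Bigr)\frac{\delta^3}{B(\delta)}.
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda_1\geq\dots\geq\lambda_M$ be the eigenvalues of $FF^*$, with orthonormal eigenvectors $e_l$. For $1\leq k<M$, put
\begin{equation*}
s_k:=\sum_{l\leq k}(\lambda_l-A),\qquad
\Delta_k:=\lambda_k-\lambda_{k+1},\qquad
a_{n,k}:=\sum_{l\leq k}\abs{\ip{f_n}{e_l}}^2.
\end{equation*}
The numbers $\lambda_l-A$ are nonincreasing, sum to zero and do not all vanish, so $s_k>0$. Summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq.partial sums}
\delta^2=\sum_ks_k\Delta_k,\qquad
s_k\leq\delta\Bigl(\tfrac{k(M-k)}M\Bigr)^{\frac12}\leq\frac{\delta}{\delta_*}\rho_k.
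\end{equation}

Now $\norm{g_n}^2$ is the variance of $\lambda_l$ when $l$ is drawn with probability $\abs{\ip{f_n}{e_l}}^2$. Write $\lambda_l=\lambda_M+\sum_k\Delta_k1_{\{l\leq k\}}$. The indicators here have nonnegative covariances, and so
\begin{equation*}
\norm{G}^2\geq\sum_k\Delta_k^2\sum_na_{n,k}(1-a_{n,k}).
\end{equation*}
For fixed $k$, the $a_{n,k}$ lie in $[0,1]$ and sum to $kA+s_k$. By~\eqref{eq.partial sums}, this number has fractional part $1-\rho_k+s_k$. The concave function $\sum_na_n(1-a_n)$ attains its minimum over the points of $[0,1]^N$ with a given sum at an extreme point, where at most one coordinate is not an integer. Therefore
\begin{equation*}
\sum_na_{n,k}(1-a_{n,k})\geq(1-\rho_k+s_k)(\rho_k-s_k)\geq\Bigl(1-\frac\delta{\delta_*}\Bigr)\beta_k,
\qquad\text{where }\beta_k:=\rho_k(1-\rho_k+s_k).
\end{equation*}
By~\eqref{eq.partial sums}, $\delta^4\leq(\sum_ks_k^2/\beta_k)(\sum_k\beta_k\Delta_k^2)$. It thus suffices to show that $\sum_ks_k^2/\beta_k\leq\delta B(\delta)$.

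Let $m:=M/D$. When $m$ divides $k$, we have $\rho_k=1$ and $\beta_k=s_k$. These terms contribute
\begin{equation*}
\sum_{i=1}^{D-1}s_{im}
=\sum_{l=1}^M\Bigl(\tfrac{D+1}2-\lceil\tfrac lm\rceil\Bigr)(\lambda_l-A)
\leq\delta\Bigl(\tfrac{mD(D^2-1)}{12}\Bigr)^{\frac12}
=\kappa\delta.
\end{equation*}
For the other $k$, the number $\rho_k$ takes each of the values $\frac1m,\dotsc,\frac{m-1}m$ exactly $D$ times. As $\beta_k\geq\rho_k(1-\rho_k)$ and $s_k^2\leq\frac M4\delta^2$, these terms contribute at most
\begin{equation*}
\frac{MD\delta^2}4\sum_{i=1}^{m-1}\frac{m^2}{i(m-i)}=\frac{M^2\delta^2}2\sum_{i=1}^{m-1}\frac1i\leq\delta^2M^2\log m.
\end{equation*}
This gives the first bound in $B(\delta)$. For the second, note that $s_k<\rho_k\leq1$ implies $\beta_k\geq s_k$ for every $k$, while $\sum_ks_k=\sum_l(\frac{M+1}2-l)(\lambda_l-A)\leq\delta(M^3/12)^{1/2}$.
\end{proof}

\section{Convergence of gradient descent}

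One step of the algorithm of~\cite{CFM}, with step size $t$, replaces $F$ by the frame $F(t)$ with columns
\begin{equation*}
f_n(t):=\cos(\norm{g_n}t)f_n-\sin(\norm{g_n}t)\tfrac{g_n}{\norm{g_n}},
\end{equation*}
where $f_n(t):=f_n$ if $g_n=0$. Theorem~2 of~\cite{CFM} states that, for $t\geq0$,
\begin{equation}
\label{eq.step}
\norm{F(t)-F}\leq t\norm{G},\qquad
\delta(F(t))^2\leq\delta(F)^2-4t(1-2Nt)\norm{G}^2.
\end{equation}
We now combine this with Theorem~\ref{thm.gradient}.

\begin{thm}
\label{thm.descent}
Fix $t\in(0,\frac1{2N})$ and $\delta\in(0,\delta_*)$. For every $F_0\in\cU_\delta$, the iterates $F_{j+1}:=F_j(t)$ converge to a UNTF $F_\infty$, and
\begin{equation}
\label{eq.distance}
\norm{F_\infty-F_0}
\leq\frac{1+4Nt}{1-2Nt}\,\bigl(B(\delta)\delta_*\bigr)^{\frac12}\arcsin\Bigl(\bigl(\tfrac\delta{\delta_*}\bigr)^{\frac12}\Bigr)
\leq\frac\pi2\,\frac{1+4Nt}{1-2Nt}\,\bigl(B(\delta)\delta\bigr)^{\frac12}.
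\end{equation}
With $c:=4t(1-2Nt)(1-\delta/\delta_*)$, we have $\delta(F_j)\leq2B(\delta)/(cj)$ for $j\geq1$. If $D=1$, then also $\delta(F_j)^2\leq(1-c/(M^2\log M))^j\delta^2$. The map $F_0\mapsto F_\infty$ is a coordinate-free tuner that fixes every UNTF.
\end{thm}

\begin{proof}
Write $\delta_j:=\delta(F_j)$ and $G_j:=G(F_j)$. The iteration is stationary once $\delta_j=0$, so consider $j$ with $\delta_j>0$. By~\eqref{eq.gradient} and~\eqref{eq.step},
\begin{equation*}
\delta_{j+1}^2\leq\delta_j^2\bigl(1-c\delta_j/B(\delta_j)\bigr).
\end{equation*}
When $D=1$ we have $B(\delta_j)\leq\delta_jM^2\log M$, which gives the linear rate. In general, the inequality $(1-x)^{-1/2}\geq1+\frac x2$ gives $\delta_{j+1}^{-1}\geq\delta_j^{-1}+c/(2B(\delta))$, and hence the other rate.

To bound the distance, we first note that
\begin{equation}
\label{eq.Lipschitz}
\norm{G(F')-G(F)}\leq4N\norm{F'-F},\qquad F,F'\in\bbS_M^N.
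\end{equation}
Indeed, $F\mapsto FF^*F$ is $3N$-Lipschitz on $\bbS_M^N$, the columns of $FF^*F$ have norm at most $N$, and the projections onto $f_n^\perp$ and $(f_n')^\perp$ differ by at most $\norm{f_n'-f_n}$ in operator norm.

Each $u\in(\delta_{j+1},\delta_j)$ equals $\delta(F_j(s))$ for some $s\in[0,t]$. Applying~\eqref{eq.gradient} at that point, and then~\eqref{eq.step} and~\eqref{eq.Lipschitz}, we obtain
\begin{equation*}
\Bigl(\frac{(1-u/\delta_*)u^3}{B(\delta)}\Bigr)^{\frac12}\leq\norm{G(F_j(s))}\leq(1+4Nt)\norm{G_j}.
\end{equation*}
Since $\delta_j^2-\delta_{j+1}^2=\int_{\delta_{j+1}}^{\delta_j}2u\,\mathrm{d}u$, it follows from~\eqref{eq.step} that
\begin{equation*}
\norm{F_{j+1}-F_j}
\leq\frac{\delta_j^2-\delta_{j+1}^2}{4(1-2Nt)\norm{G_j}}
\leq\frac{1+4Nt}{1-2Nt}\,B(\delta)^{\frac12}\int_{\delta_{j+1}}^{\delta_j}\frac{\mathrm{d}u}{2\sqrt{u(1-u/\delta_*)}}.
\end{equation*}
The integrand has antiderivative $\delta_*^{1/2}\arcsin((u/\delta_*)^{1/2})$. Summing over $j$ proves convergence and~\eqref{eq.distance}. Since $\delta_j\to0$ uniformly on $\cU_\delta$, summing over the tail shows that the convergence is uniform. Each step is continuous, commutes with unitaries and fixes the UNTFs, and so the limit map has these properties too.
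\end{proof}

The range $\delta<\delta_*$ cannot be enlarged, since the algorithm does not move the critical frames of Section~2. For $D=1$ and $t=\frac1{4N}$, the theorem replaces the constant $8M^{20}N^{8.5}$ of~\cite{CFM} by $2\pi M(\log M)^{1/2}$. For any $D$, letting $t\to0$ in~\eqref{eq.distance} and using~\eqref{eq.size of threshold} gives
\begin{equation*}
\tau_\cf(\delta)\leq\tfrac{\pi^2}4\bigl(\tfrac{M^3}{12}\bigr)^{\frac12}\delta\leq2M,\qquad\delta<\delta_*,
\end{equation*}
which is~\eqref{eq.main 2}. Gradient descent preserves Gabor and filter bank structure~\cite[Section~2.2]{CFM}, so the same bounds hold within those classes of frames.

\section{Lower bounds for all continuous methods}

We now show that the two features of Theorem~\ref{thm.descent}, its constant and its threshold, belong to the problem rather than to the algorithm. Both arguments rest on the following fact. If $n$ vectors of a UNTF lie in a $k$-dimensional subspace $V$, and $P_V$ is the projection onto $V$, then
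\begin{equation}
\label{eq.capacity}
kA=\Tr(P_VFF^*)\geq n,\quad\text{with equality only if all the other vectors are orthogonal to $V$.}
\end{equation}
In each case, topology forces a tuner to place many of its output vectors in a small subspace.

\subsection{Case I: $\delta$ is small}

\begin{exmp}
Let $M=2$ and $N=4$, so that $\kappa=2^{-1/2}$. The frame with vectors $(\cos\theta,\pm\sin\theta)$, $(0,1)$ and $(0,1)$ has $\delta(F)=\sqrt8\sin^2\theta$. As shown in~\cite{CFM}, gradient descent sends $\theta$ to $0$. For small $\theta$, this costs a squared distance of about $2\theta^2$, which is about $\kappa\delta(F)$. The nearest UNTF is at squared distance about $\theta^2$. It is reached by spreading the last two vectors apart, and this requires choosing which of them moves in which direction.
\end{exmp}

The next proof shows that such choices cannot be made continuously. It uses a chain of $D$ blocks, each tilted toward the one before it. A discontinuous method may balance the chain by tilting the first block toward the last. A continuous method must, for some input, undo every link.

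\begin{thm}
\label{thm.local}
We have $\displaystyle\lim_{\delta\to0}\tau(\delta)/\delta=\lim_{\delta\to0}\tau_\cf(\delta)/\delta=\kappa$.
\end{thm}

\begin{proof}
Letting $\delta\to0$ and then $t\to0$ in the first bound of~\eqref{eq.distance} gives $\limsup\tau_\cf(\delta)/\delta\leq\kappa$. It remains to show that $\liminf\tau(\delta)/\delta\geq\kappa$ when $D>1$. Implied constants below do not depend on the tuner or on the small parameter $r$.

\smallskip
\noindent\textit{Coordinates.} Put $m:=M/D$ and $n:=N/D$, and fix an $m\times n$ UNTF $\Phi$. Since $m$ and $n$ are relatively prime, the columns of $\Phi$ cannot be split into two nonempty, mutually orthogonal sets. Regard $M\times N$ matrices as $D\times D$ arrays of $m\times n$ blocks. Let $F_0:=\Phi\oplus\dots\oplus\Phi$, and let $P_i$ be the projection onto the $i$th block of $\bbF^M$. Define
\begin{equation*}
\cX:=\{X: X_{ii}=0\text{ and }X_{ij}\Phi^*=0\text{ for all }i,j\}.
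\end{equation*}
As $n>m$, there is an $m\times n$ matrix $\Psi$ with $\norm{\Psi}=1$ and $\Psi\Phi^*=0$.

For $F$ near $F_0$, let $\xi(F)$ be the matrix $A(FF_0^*)^{-1}F$ with its diagonal blocks set to zero. Since $A(FF_0^*)^{-1}FF_0^*=A\rmI$, we have $\xi(F)\in\cX$. The map $\xi$ is smooth, $\xi(F_0)=0$, and its derivative at $F_0$ is the orthogonal projection onto $\cX$. We claim that
\begin{equation}
\label{eq.triangular}
\text{if $F\in\cU_0$ is near $F_0$ and $\xi(F)_{ij}=0$ for all $i>j$, then $\xi(F)=0$.}
\end{equation}
Indeed, for each $j$ the first $jn$ columns of such an $F$ lie in a subspace of dimension $jm$. By~\eqref{eq.capacity}, they are orthogonal to the other columns. The row space of $F$ is therefore a direct sum of $m$-dimensional spaces supported on the $D$ blocks of columns. Now $A(FF_0^*)^{-1}F$ is the unique matrix with this row space whose product with $F_0^*$ is $A\rmI$, and so it is block diagonal.

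\smallskip
\noindent\textit{A family of frames.} Let $\mathcal{Z}$ be the set of $F\in\bbS_M^N$ for which $FF^*$ is a linear combination of the $P_i$. The equations defining $\mathcal{Z}$ have independent derivatives at $F_0$. To see this, note that a dependence consists of a self-adjoint $H$, orthogonal to every $P_i$, and a real diagonal $\Lambda$ with $HF_0=F_0\Lambda$. Columns of $F_0$ with different entries of $\Lambda$ are then orthogonal. So $\Lambda$ is constant on each block, and $H$ is a combination of the $P_i$. This forces $H=0$ and $\Lambda=0$.

Thus $\mathcal{Z}$ is a manifold near $F_0$, and its tangent space at $F_0$ contains $\cX$. Hence there is a smooth map $X\mapsto F_X\in\mathcal{Z}$, defined near $0$ in $\cX$, with $F_X=F_0+X+\mathrm{O}(\norm{X}^2)$. For $F\in\mathcal{Z}$, comparing the $i$th block row with the $i$th block column gives
\begin{equation}
\label{eq.imbalance}
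FF^*-A\rmI=\frac1m\sum_{i=1}^D\ell_iP_i,\qquad\ell_i=\sum_{j\neq i}\bigl(\norm{F_{ij}}^2-\norm{F_{ji}}^2\bigr).
\end{equation}

For small $r>0$, put
\begin{equation*}
a:=\frac{12r^2}{D(D^2-1)},\qquad\sigma_i:=\frac a2\,i(D-i),\qquad\text{so that }\sum_{i=1}^{D-1}\sigma_i=r^2.
\end{equation*}
Let $Y$ range over the strictly block lower triangular members of $\cX$ with $\norm{Y}\leq r$. Extend $Y$ to $X(Y)\in\cX$ by setting
\begin{equation*}
X(Y)_{ij}:=\bigl(\norm{Y_{ji}}^2+\sigma_i1_{\{j=i+1\}}\bigr)^{\frac12}\Psi,\qquad i<j.
\end{equation*}
This is continuous in $Y$, and $r^2\leq\norm{X(Y)}^2\leq3r^2$. For $F=F_{X(Y)}$, the contributions of $Y$ to~\eqref{eq.imbalance} cancel, leaving
\begin{equation*}
\ell_i=\sigma_i-\sigma_{i-1}+\mathrm{O}(r^3)=a\bigl(\tfrac{D+1}2-i\bigr)+\mathrm{O}(r^3).
\end{equation*}
Consequently, for all $Y$,
\begin{equation}
\label{eq.family}
\delta(F)=\frac{r^2}\kappa+\mathrm{O}(r^3),\qquad
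\norm{FF^*-A\rmI}_{\mathrm{op}}=\frac{6r^2}{M(D+1)}+\mathrm{O}(r^3).
\end{equation}

\smallskip
\noindent\textit{Every continuous map moves some member of the family.} Fix $\eta\in(0,1)$. Suppose that $T$ maps this family continuously into $\cU_0$, with $\norm{T(F)-F}\leq(1-\eta)r$ throughout. Put $Z(Y):=\xi(T(F_{X(Y)}))$. For small $r$,
\begin{equation}
\label{eq.close}
\norm{Z(Y)-X(Y)}\leq(1-\eta)r+\mathrm{O}(r^2)<r.
\end{equation}
Let $Z_-(Y)$ be the block lower triangular part of $Z(Y)$. By~\eqref{eq.close}, $Y\mapsto Y-Z_-(Y)$ maps the ball $\norm{Y}\leq r$ into itself. Brouwer's theorem gives a $Y$ with $Z_-(Y)=0$, and then $Z(Y)=0$ by~\eqref{eq.triangular}. Now~\eqref{eq.close} says that $\norm{X(Y)}<r$, a contradiction.

Finally, take $r^2=(1-\eta)\kappa\delta$. For small $\delta$, the family lies in $\cU_\delta$ by~\eqref{eq.family}. Hence $\tau(\delta)\geq(1-\eta)^3\kappa\delta$.
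\end{proof}

\subsection{Case II: $\delta$ exceeds the threshold}

Past $\delta_*$, the set $\cU_\delta$ contains frames that violate the inequality in~\eqref{eq.capacity}. We give such violations a name.

\begin{defn}
A frame $F\in\bbS_M^N$ has an \emph{overload of type $(k,n)$}, where $1\leq k<M$, if $n>kA$ and some $n$ of its vectors span at most $k$ dimensions.
\end{defn}

To move large families of frames into $\cU_\delta$, we use the \textit{gradient flow} $\dot F=-G(F)$. It commutes with unitaries, and so it also acts on Gram matrices. Writing $\gamma_n:=\ip{FF^*f_n}{f_n}$, it reads $\dot f_n=-FF^*f_n+\gamma_nf_n$. Hence
\begin{equation}
\label{eq.orbit}
F(s)=W(s)F(0)\Lambda(s),
\end{equation}
where $W(s)$ is invertible and $\Lambda(s)$ is diagonal with entries $\exp(\int_0^s\gamma_n)$. In particular, the rank of any subset of the vectors is constant along the flow. By the theorem of {\L}ojasiewicz on analytic gradient flows~\cite{L}, $F(s)$ converges to a critical frame as $s\to\infty$. The next result is a special case of Kirwan's description of such limits~\cite{K}. We give a direct proof that covers both fields.

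\begin{prop}
\label{prop.flow}
Fix $1\leq k_0<M$ and $n_0>k_0A$, and let $\cO$ be a set of frames in $\bbS_M^N$, all of whose overloads have type $(k_0,n)$ with $n\leq n_0$. If
\begin{equation*}
\delta>(n_0-k_0A)\Bigl(\tfrac M{k_0(M-k_0)}\Bigr)^{\frac12},
\end{equation*}
then there is a continuous function $s:\cO\to[0,\infty)$, depending only on the Gram matrix, such that flowing each $F\in\cO$ for time $s(F)$ brings it into $\cU_\delta$.
\end{prop}

\begin{proof}
Take $F(0)\in\cO$. Let $\mu_1>\dots>\mu_p$ be the distinct eigenvalues of the limiting frame operator, with multiplicities $m_i$. Let $\cI_i$ index the limiting vectors in the $i$th eigenspace, so that $\abs{\cI_i}=m_i\mu_i$. Fix $j<p$, and put $k:=m_1+\dots+m_j$ and $\cI:=\cI_1\cup\dots\cup\cI_j$. Then $\abs{\cI}>kA$. We claim that $\{f_n(0)\}_{n\in\cI}$ spans at most $k$ dimensions.

Suppose not. For each $i\leq j$, choose $m_i$ indices in $\cI_i$ whose limiting vectors form a basis of the $i$th eigenspace. The corresponding $k$ vectors are independent for large $s$, and hence for all $s$. Add one more index from $\cI$ to obtain a set $\cJ$ of $k+1$ indices whose vectors are independent for all $s$. Let $F_\cJ$ be the matrix of these vectors and $P_\cJ$ the projection onto their span. Then
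\begin{equation*}
\frac12\frac{\mathrm{d}}{\mathrm{d}s}\log\det(F_\cJ^*F_\cJ)
=\sum_{n\in\cJ}\gamma_n-\Tr(P_\cJ FF^*)
\geq\mu_j-\mu_{j+1}-\mathrm{o}(1),
\end{equation*}
because the trace is at most the sum of the $k+1$ largest eigenvalues of $FF^*$. This is impossible, as the determinant never exceeds $1$.

Thus each $j<p$ gives an overload of $F(0)$, and these have different values of $k$. So either $p=1$, or $p=2$ with $m_1=k_0$ and $\abs{\cI_1}\leq n_0$. By~\eqref{eq.two blocks}, the limit has distance from tightness less than $\delta$.

Each Gram matrix therefore has a neighborhood on which some fixed time suffices. Any later time also suffices, since $\delta(F(s))$ is nonincreasing. Combining these times with a partition of unity gives $s$.
\end{proof}

All cohomology below has coefficients in $\bbZ_2$. Put $e:=\dim_{\mathbb{R}}\bbF$. For an $\bbF$-vector bundle $E$, let $c_i(E)\in H^{ei}$ be its Stiefel--Whitney class if $\bbF=\mathbb{R}$, and its Chern class modulo $2$ if $\bbF=\mathbb{C}$. We use three standard facts.

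\begin{enumerate}
\item[(T1)] If a closed semialgebraic set of real codimension at least $c$ is removed from a closed manifold, then restriction to the complement is injective on $H^q$ for $q\leq c-1$, and bijective for $q\leq c-2$. This follows from duality and the exact sequence of the pair.
\item[(T2)] The cohomology of the Grassmannian of $a$-dimensional subspaces of $\bbF^{a+b}$ is generated by the classes $c_1,\dotsc,c_a$ of the tautological bundle. They satisfy no relation in degree at most $eb$, and $c_a^b\neq0$. See~\cite{MS} and~\cite[Chapter~14]{F}.
\item[(T3)] Let $E$ and $E'$ be bundles of ranks $a$ and $b$, and let $r<\min\{a,b\}$. If some morphism $E\to E'$ has rank greater than $r$ at every point, then
\begin{equation*}
\det\bigl[c_{b-r+j-i}(E'-E)\bigr]_{i,j=1}^{a-r}=0,\qquad\text{where }c(E'-E):=c(E')/c(E).
\end{equation*}
This is the Thom--Porteous formula~\cite{P}; see also~\cite[Section~14.4]{F}. The determinant is the pushforward of the Euler class of $\mathrm{Hom}(K,E')$, where $K$ is the tautological bundle over the bundle of $(a-r)$-dimensional subspaces of $E$, and the morphism gives a nowhere zero section of $\mathrm{Hom}(K,E')$.
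\end{enumerate}

A coordinate-free tuner induces a continuous map on Gram matrices, and we state the next result for any such map. The proof shows that a map which always retains some correlation with its input must preserve characteristic classes. This is similar in spirit to the rigidity of Grassmannians studied by Glover and Homer~\cite{GH}. An overload then supplies a class that cannot be preserved.

\begin{thm}
\label{thm.global}
Let $N\geq M^2+M$ and $\delta>\delta_*$. Suppose that $\Theta$ continuously assigns the Gram matrix of a UNTF to the Gram matrix of each frame in $\cU_\delta$. Then there is an $F\in\cU_{\delta_*}$ whose Gram matrix $\Gamma=F^*F$ satisfies
\begin{equation*}
\rank\bigl(\Theta(\Gamma)\Gamma\bigr)\leq1.
\end{equation*}
In particular, for every coordinate-free tuner $T$ on $\cU_\delta$ there is an $F\in\cU_{\delta_*}$ with $\rank(T(F)F^*)\leq1$, and
\begin{equation*}
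\norm{T(F)-F}^2\geq2N(1-\tfrac1M)-\delta_*.
\end{equation*}
\end{thm}

\begin{proof}
It suffices to find such an $F$ in $\cU_\delta$. We may then let $\delta$ decrease to $\delta_*$ and use compactness. Suppose, to the contrary, that $\rank(\Theta(\Gamma)\Gamma)\geq2$ throughout $\cU_\delta$. Let $k_*$ attain the minimum in~\eqref{eq.constants}, and put $n_*:=\lfloor k_*A\rfloor+1$.

\smallskip
\noindent\textit{Two bundles.} Let $\cG$ be the space of $M$-dimensional subspaces $L\subseteq\bbF^N$ that contain the all-ones vector $\mathbf{1}$. This is the Grassmannian of $(M-1)$-dimensional subspaces of $\bbF^N/\bbF\mathbf{1}$. Let $E$ be the bundle with fiber $L$, and write $c_i:=c_i(E)$. Since $E$ is the tautological bundle plus a trivial line, $c_M=0$ and (T2) applies to $c_1,\dotsc,c_{M-1}$.

The projection onto $L$ has a positive diagonal. Scaling it symmetrically to have unit diagonal gives the Gram matrix of a frame in $\bbS_M^N$. The vectors of this frame indexed by a set $\cI$ span $\dim L|_\cI$ dimensions, where $L|_\cI$ is the image of $L$ in $\bbF^\cI$. For $k<M$ and $\abs{\cI}>kA$, the set of $L\in\cG$ with $\dim L|_\cI\leq k$ is either empty or a Schubert variety whose codimension over $\bbF$ is
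\begin{equation}
\label{eq.codimension}
(M-k)(\abs{\cI}-k)>k(M-k)(A-1)\geq(M-1)M.
\end{equation}
Remove all of these sets except those with $(k,\abs{\cI})=(k_*,n_*)$, and call what remains $\cO$.

By Proposition~\ref{prop.flow}, the flow takes each $L\in\cO$ continuously to the Gram matrix $\Gamma_L$ of a frame in $\cU_\delta$. By~\eqref{eq.orbit}, the range of $\Gamma_L$ is the image of $L$ under a positive diagonal matrix that depends continuously on $L$. These ranges therefore form a bundle isomorphic to $E|_\cO$, and we denote it by $E$ as well. Let $E'$ be the bundle over $\cO$ whose fiber is the range of $\Theta(\Gamma_L)$, and write $c_i':=c_i(E')$. The first column of $\Theta(\Gamma_L)$ is a nowhere zero section of $E'$, and so $c_M'=0$.

\smallskip
\noindent\textit{The bundles have the same classes.} By~\eqref{eq.codimension} and (T1), the map $H^q(\cG)\to H^q(\cO)$ is surjective for $q\leq e(M-1)$ and injective for $q=e(M-1)^2$. By surjectivity, each $c_i'$ with $i<M$ is a polynomial in $c_1,\dotsc,c_{M-1}$, homogeneous of degree $ei$. We may thus regard
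\begin{equation*}
\chi(x):=x^{M-1}+c_1x^{M-2}+\dots+c_{M-1},\qquad
\chi'(x):=x^{M-1}+c_1'x^{M-2}+\dots+c_{M-1}'
\end{equation*}
as polynomials over the polynomial ring $R:=\bbZ_2[c_1,\dotsc,c_{M-1}]$.

By assumption, the morphism $E\to E'$ given by $\Theta(\Gamma_L)$ has rank greater than $1$ everywhere. So (T3) gives
\begin{equation*}
\det\bigl[c_{M-1+j-i}(E'-E)\bigr]_{i,j=1}^{M-1}=0\quad\text{in }H^{e(M-1)^2}(\cO).
\end{equation*}
As $c_M=c_M'=0$, this determinant is the resultant of $\chi$ and $\chi'$; see~\cite[Appendix~A.9]{F}. By injectivity, it vanishes in $H^*(\cG)$. Since $(M-1)^2\leq N-M$, it then vanishes in $R$ by (T2). Hence $\chi$ and $\chi'$ have a common factor over the fraction field of $R$. But $\chi$ is the generic monic polynomial of its degree, which is irreducible. Therefore $\chi=\chi'$, that is,
\begin{equation}
\label{eq.same classes}
c_i(E')=c_i(E)\quad\text{in }H^*(\cO),\text{ for all }i.
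\end{equation}

\smallskip
\noindent\textit{A class that distinguishes them.} By~\eqref{eq.capacity}, any $n_*$ vectors of a UNTF span more than $k_*$ dimensions. The first $n_*$ columns of $\Theta(\Gamma_L)$ thus define a morphism from the trivial bundle $\bbF^{n_*}$ to $E'$ that has rank greater than $k_*$ everywhere. By (T3) and~\eqref{eq.same classes},
\begin{equation}
\label{eq.obstruction}
\det\bigl[c_{M-k_*+j-i}(E)\bigr]_{i,j=1}^{n_*-k_*}=0\quad\text{in }H^*(\cO).
\end{equation}

We contradict this on an explicit subspace of $\cO$. Let $V_l\subseteq\bbF^N$ consist of the values at $1,\dotsc,N$ of the polynomials of degree less than $l$. For $l\leq N$ we have $\dim V_l|_\cI=\min\{l,\abs{\cI}\}$ for every $\cI$. Put
\begin{equation*}
\cY:=\{L\in\cG:V_{k_*}\subseteq L\subseteq V_{M+n_*-k_*}\},
\end{equation*}
noting that $M+n_*-k_*\leq N$. Each $L\in\cY$ contains $V_{k_*}$ and has codimension $n_*-k_*$ in $V_{M+n_*-k_*}$. Hence
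\begin{equation*}
\dim L|_\cI\geq\min\{k_*,\abs{\cI}\},\qquad
\dim L|_\cI\geq\min\{M,\abs{\cI}-n_*+k_*\}.
\end{equation*}
Suppose that $\dim L|_\cI\leq k<M$ with $\abs{\cI}>kA$. The two inequalities give $k\geq k_*$ and $\abs{\cI}-k\leq n_*-k_*$. If $k>k_*$, then
\begin{equation*}
\abs{\cI}-k>k(A-1)\geq k_*(A-1)+1\geq n_*-k_*,
\end{equation*}
which is impossible. So $k=k_*$ and $\abs{\cI}=n_*$. This shows that $\cY\subseteq\cO$.

Now $\cY$ is the Grassmannian of $(M-k_*)$-dimensional subspaces of a space of dimension $(M-k_*)+(n_*-k_*)$, and $E|_\cY$ is its tautological bundle plus a trivial bundle. On $\cY$, the matrix in~\eqref{eq.obstruction} is therefore triangular, with determinant $c_{M-k_*}^{n_*-k_*}$. This is nonzero by (T2), which is the desired contradiction.

\smallskip
For the last assertion, take $\Theta(F^*F):=T(F)^*T(F)$. Frames in $\cU_{\delta_*}$ span $\bbF^M$, since $\delta_*<A$. So $T(F)F^*$ has the same rank as $\Theta(\Gamma)\Gamma$. When this rank is at most $1$,
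\begin{equation*}
\abs{\Tr(T(F)F^*)}\leq\norm{T(F)}_{\mathrm{op}}\norm{F}_{\mathrm{op}}\leq\bigl(A(A+\delta_*)\bigr)^{\frac12}\leq A+\tfrac{\delta_*}2,
\end{equation*}
and so $\norm{T(F)-F}^2\geq2N-2A-\delta_*$.
\end{proof}

One might hope to escape Theorem~\ref{thm.global} by fixing a basis, or by keeping the redundancy small. The next result assumes only continuity and $N\geq3M$.

\begin{thm}
\label{thm.antipodal}
Let $N\geq3M$ and $\delta>2\sqrt2$. For every tuner $T$ on $\cU_\delta$, there is an $F\in\cU_\delta$ such that $T$ replaces at least $\frac NM$ of the vectors of $F$ by their negatives. In particular, $\tau(\delta)\geq\frac{4N}M$.
\end{thm}

\begin{proof}
Put $m:=\lfloor A\rfloor+1$ and $q:=eM-1=\dim\bbS_M$. Let $x_n\in H^q(\bbS_M^N)$ be the pullback of the generator of $H^q(\bbS_M)$ under the $n$th projection. Then $x_n^2=0$. Write $x_\cJ:=\prod_{n\in\cJ}x_n$.

Let $\cO\subseteq\bbS_M^N$ be the set of frames all of whose overloads have type $(1,n)$ with $n\leq m+1$. The frames with an overload of type $(k,n)$ form a closed semialgebraic set of real codimension at least
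\begin{equation*}
e(M-k)(n-k)>e(M-1)(A-1)\geq eM.
\end{equation*}
By (T1), the $x_n$ form a basis of $H^q(\cO)$.

Given a set $\cJ$ of $m$ indices, fix the vectors outside $\cJ$ in general position, and let those in $\cJ$ be arbitrary. A subspace of dimension $k<M$ then contains at most $m+k$ of the vectors. Since $A\geq3$, we have $m+k\leq kA$ for $k\geq2$. So this copy of $\bbS_M^\cJ$ lies in $\cO$. Restricting to these copies shows that the classes $x_\cJ$ with $\abs{\cJ}\leq m$ are linearly independent in $H^*(\cO)$.

Since $m+1-A\leq2$, Proposition~\ref{prop.flow} gives a continuous map $h:\cO\to\cU_\delta$ that is homotopic in $\bbS_M^N$ to the inclusion. Thus $h^*x_n=x_n$. Write
\begin{equation*}
y_n:=(T\circ h)^*x_n=\sum_{l=1}^NQ_{nl}x_l,
\end{equation*}
where $Q$ is a matrix over $\bbZ_2$. By~\eqref{eq.capacity}, no $m$ vectors of a UNTF coincide. So for $\abs{\cJ}=m$, the projection $\cU_0\to\bbS_M^\cJ$ omits a point, and it therefore pulls the top class back to zero. Hence
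\begin{equation*}
0=\prod_{n\in\cJ}y_n=\sum_{\abs{\cJ'}=m}\det(Q_{\cJ,\cJ'})\,x_{\cJ'}.
\end{equation*}
All $m\times m$ minors of $Q$ thus vanish, and so
\begin{equation*}
\rank(Q-\rmI)\geq N-\lfloor A\rfloor\geq\lceil A\rceil.
\end{equation*}
As $\lceil A\rceil\leq m$, the same expansion applied to $Q-\rmI$ gives a set $\cJ$ of size $\lceil A\rceil$ with $\prod_{n\in\cJ}(y_n-x_n)\neq0$.

Let $\cO_n\subseteq\cO$ be the open set on which the $n$th vector of $T(h(F))$ is not the negative of the $n$th vector of $h(F)$. On $\cO_n$, these two maps into $\bbS_M$ are homotopic, and so $y_n-x_n$ restricts to zero there. If the sets $\cO_n$ with $n\in\cJ$ covered $\cO$, the product above would vanish. Hence some $F$ lies in none of them, and $h(F)$ is the required frame.
\end{proof}

\subsection{Parseval frames and projections}
\label{sec.parseval}

We finish by translating these results into the normalization of~\cite{KLLR,HM,MNS}. For $0\leq\varepsilon<1$, let $\cN_\varepsilon$ be the set of \textit{$\varepsilon$-nearly equal norm Parseval frames}, that is, the $M\times N$ matrices $F$ with
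\begin{equation*}
\norm{FF^*-\rmI}_{\mathrm{op}}\leq\varepsilon,\qquad
\bigl|\norm{f_n}^2-\tfrac MN\bigr|\leq\varepsilon\tfrac MN\quad\text{for all }n.
\end{equation*}
Let $p(\varepsilon)$ be the infimum of $\max_F\norm{T(F)-F}^2$ over all continuous maps $T:\cN_\varepsilon\to\cN_0$. Without continuity, this quantity is at most $3\varepsilon M$ over $\mathbb{C}$~\cite{MNS}, and is $\mathrm{O}(\varepsilon M^2)$ over $\mathbb{R}$~\cite{HM}.

Cahill and Casazza~\cite{CC} recast the Paulsen problem as a question about projections. Let $\cP_\varepsilon$ be the set of rank $M$ orthogonal projections on $\bbF^N$ whose diagonal entries are within $\varepsilon\frac MN$ of $\frac MN$.

\begin{cor}
\label{cor.parseval}
The following hold over both fields.
\begin{enumerate}
\item[(i)] If $D>1$, then
\begin{equation*}
\frac{M(D+1)}6\leq\liminf_{\varepsilon\to0}\frac{p(\varepsilon)}\varepsilon\leq\limsup_{\varepsilon\to0}\frac{p(\varepsilon)}\varepsilon\leq\frac{MD}{\sqrt3}.
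\end{equation*}
\item[(ii)] If $\frac{3M}N\leq\varepsilon<1$, then $p(\varepsilon)\geq4$.
\item[(iii)] If $N\geq M^2+M$ and $\varepsilon\geq\frac{3M}N$, then for every continuous $T:\cP_\varepsilon\to\cP_0$ there is a $P$ with $\norm{T(P)-P}^2\geq2(M-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $F\in\bbS_M^N$ and $\norm{FF^*-A\rmI}_{\mathrm{op}}\leq\varepsilon A$, then $A^{-1/2}F\in\cN_\varepsilon$. This rescaling divides squared distances by $A$. Part~(ii) is therefore Theorem~\ref{thm.antipodal} with $\delta=3$. The lower bound in~(i) follows from the family in the proof of Theorem~\ref{thm.local}, using the second estimate in~\eqref{eq.family}.

For the upper bound in~(i), first rescale the columns of $F\in\cN_\varepsilon$ to have squared norm $\frac MN$. This is continuous and moves $F$ a distance $\mathrm{O}(\varepsilon)$. After multiplication by $A^{1/2}$, the result lies in $\cU_\delta$ with $\delta=2\varepsilon AM^{1/2}/(1-\varepsilon)$. Theorem~\ref{thm.local} now bounds the upper limit by $2\kappa M^{1/2}\leq MD/\sqrt3$.

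For~(iii), take $\delta=\frac32$, which exceeds $\delta_*$ by~\eqref{eq.size of threshold}. For $F\in\cU_\delta$, the projection $P=F^*(FF^*)^{-1}F$ depends continuously on $F^*F$, and its diagonal entries lie between $(A+\delta)^{-1}$ and $(A-\delta)^{-1}$. As $A\geq3$, it belongs to $\cP_\varepsilon$. Apply Theorem~\ref{thm.global} with $\Theta(F^*F):=AT(P)$. This gives a $P$ with $\rank(T(P)P)\leq1$, whence $\norm{T(P)-P}^2=2M-2\Tr(T(P)P)\geq2M-2$.
\end{proof}

By part~(i), the order $\varepsilon M^2$ of Hamilton and Moitra is the correct one for continuous maps when $M$ divides $N$ and $\varepsilon\to0$. By part~(ii), the independence of $N$ established in~\cite{KLLR} has no continuous counterpart: for fixed $M$ and any $\varepsilon>0$, we have $p(\varepsilon)\geq4$ for all large $N$. In particular, the perturbation step in~\cite{KLLR,HM} cannot be replaced by a continuous one. Part~(ii) also rules out such a bound for frames in Hilbert C*-modules, a version of the problem raised in~\cite{Kr}. Indeed, a frame for a free module over $C(\Omega)$ is a continuous family of frames indexed by $\Omega$, and we may take $\Omega=\cN_\varepsilon$. Finally, any two members of $\cP_\varepsilon$ are within squared distance $2M$, so part~(iii) says that no continuous map does appreciably better than a constant one.

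Three questions remain open. First, Theorem~\ref{thm.local} is asymptotic, and we do not know whether~\eqref{eq.distance} has the right order on the whole interval $(0,\delta_*)$. Second, we do not know whether Theorem~\ref{thm.global} holds when $N$ is only a constant multiple of $M$. Third, for tuners that may refer to a fixed basis, our bounds place $\tau(\delta)$ between $\frac{4N}M$ and $4N$ when $\delta>2\sqrt2$ and $N\geq3M$. Closing that gap would decide whether a choice of coordinates can be of real help in tuning a frame.

\end{document}
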